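\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ac}{\overline{ac}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathbb O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}

\begin{document}
\title[Lipschitz extensions in expansions of $p$-adic fields]{The definable Kirszbraun theorem in arbitrary expansions of a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\QQ_p$. Cluckers and Martin constructed definable Lipschitz extensions and retractions in the semi-algebraic, subanalytic and intermediate analytic structures on $K$. We determine all expansions of $K$ in which their theorems hold: they are those in which every locally constant definable family of balls has a continuous definable selection. No minimality condition is assumed, and the Lipschitz constant is preserved. We also construct a Lipschitz function on a subset of $\QQ_p^2$ that has no Lipschitz extension, with any constant, definable in the structure it generates. Thus the real theorem of Aschenbrenner and Fischer, which holds in every expansion of the field, has no unconditional $p$-adic analogue.
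\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\QQ_p$. Every nonempty closed set $X\subset K^n$ is the image of a retraction with Lipschitz constant $1$: send each maximal ball of the complement to one nearest point of $X$. Hence Lipschitz maps on $X$ extend to $K^n$ with the same constant; compare \cite{Bh}. This construction makes infinitely many choices. We ask when a definable construction can replace it.

Over the reals the answer does not depend on the structure. Aschenbrenner and Fischer \cite{AF} proved Kirszbraun's extension theorem definably in every definably complete expansion of an ordered field, so in every expansion of $\mathbb R$. Over $K$, Kuijpers \cite{Ku} treated semi-algebraic and subanalytic functions of one variable, and asked about other structures, such as the $P$-minimal ones of \cite{HaM}. Cluckers and Martin \cite{CM} obtained extensions and retractions in all dimensions for the semi-algebraic, subanalytic and intermediate analytic structures. For Hensel minimal fields of equicharacteristic zero, Nowak \cite{No} proved an extension theorem with some loss in the constant. These non-Archimedean results all rest on cell decomposition.

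We consider an arbitrary expansion of $K$, where no cell decomposition is available. We show that the only obstruction to the theorems of \cite{CM} is the problem of choosing points in balls of $K$ continuously. We also show that extension can fail outright.

The proof separates two cases. If the structure defines the embedding of the value group $\ZZ$ in $K$, the construction above is definable. Otherwise, after passing to a subfield, continuous definable functions are nearly affine on subballs of bounded depth. Inside a maximal ball of $K^n\setminus X$ we then take a definable graph of least dimension. Its minimality forces an exact inequality between derivatives, Proposition \ref{key}, and this gives the constant $1$.

\subsection{Main results}

Let $\cO$ be the valuation ring of $K$, $\varpi$ a uniformizer, and $q$ the size of the residue field. Put $|x|=q^{-\ord x}$ and give $K^n$ the maximum norm. \emph{Lipschitz} means Lipschitz with constant $1$ unless another constant is mentioned. Let $\cK$ be any first-order expansion of the field $K$. \emph{Definable} means definable in $\cK$ with parameters.

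\begin{theo}\label{main}
For every expansion $\cK$ of $K$, the following properties, each required in all dimensions, are equivalent.
\begin{itemize}
\item[(Ext)] Every definable Lipschitz map $f:X\to K^\ell$, with $\emptyset\neq X\subset K^n$, has a definable Lipschitz extension $K^n\to\overline{f(X)}$.
\item[(Ret)] For every nonempty closed definable $X\subset K^n$ there is a definable Lipschitz retraction $K^n\to X$.
\item[(Ret$'$)] For every such $X$ there is a definable retraction $K^n\to X$ that is Lipschitz with some constant.
\item[(Sel)] For every definable open $Y\subset K^n$ and every locally constant definable family $(U_y)_{y\in Y}$ of balls of $K$, there is a continuous definable $s:Y\to K$ with $s(y)\in U_y$ for all $y$.
\end{itemize}
\end{theo}

Properties (Ext) and (Ret) are the conclusions of the two main theorems of \cite{CM}. As shown there, (Ret) implies (Ext): extend $f$ to $\overline X$ by continuity and compose with a retraction. Conversely, (Ext) applied to an inclusion gives (Ret). The substance of Theorem \ref{main} is that (Sel) implies (Ret).

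Call $\cK$ \emph{noiseless} if no definable subset of $K$ is both dense and codense in a ball. For such structures we also obtain the result in families.

\begin{theo}\label{fam}
Suppose that $\cK$ is noiseless and has definable Skolem functions. Then \textup{(Ret)} and \textup{(Ext)} hold in families. That is, for every definable family of nonempty sets $X_a\subset K^n$ there is a definable family of Lipschitz retractions $K^n\to\overline{X_a}$, and every definable family of Lipschitz maps $f_a:X_a\to K^\ell$ has a definable family of Lipschitz extensions $K^n\to\overline{f_a(X_a)}$.
\end{theo}

\begin{cor}\label{pmin}
Suppose that every nonempty definable subset of $K$ has an interior point or an isolated point, as is the case if $\cK$ is $P$-minimal. Then \textup{(Ret)} holds in families if and only if $\cK$ has definable Skolem functions.
\end{cor}

\begin{proof}[Proof, given Theorem \ref{fam}]
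Such a structure is noiseless, which gives one direction. Conversely, let $S_a\subset K$ be a definable family of nonempty sets. Let $X_a$ be the set of $x\in S_a$ such that $S_a\cap(x+\varpi^i\cO)$ equals $\{x\}$ or $x+\varpi^i\cO$, where $i\ge0$ is least such that this set is nonempty. Then $X_a$ is closed, and the image of $0$ under a retraction onto $X_a$ is a point of $S_a$. In several variables, choose one coordinate at a time.
\end{proof}

Some hypothesis on $\cK$ is needed, even if one gives up both the constant and the condition on the range.

\begin{theo}\label{counter}
There is a Lipschitz function $f:R\to\QQ_p$ on an open set $R\subset\QQ_p^2$ such that no extension of $f$ to $\QQ_p^2$ that is Lipschitz with some constant is definable in $(\QQ_p,+,\cdot,f)$.
\end{theo}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The structures of \cite{CM} are $P$-minimal with definable Skolem functions. So Theorem \ref{fam} contains the main theorems of \cite{CM} and their family versions.
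\item Theorem \ref{fam} applies to $(\QQ_p,+,\cdot,p^{\ZZ})$, which is neither $P$-minimal nor Hensel minimal. This structure is noiseless by \cite{Sc}. It has definable Skolem functions because a definably closed subset of a model is $p$-adically closed and stable under the cross-section, hence an elementary substructure by \cite{AK}.
\item We do not characterize the structures in which extensions exist when no condition is put on their range. Local fields of positive characteristic are not treated.
\end{enumerate}
\end{rem}

\section{Preliminary results}

\subsection{Balls and elementary extensions}\label{conv}

A ball is a set $B(x,r)=\{y:|y-x|\le r\}\subset K^n$ with $r\in q^{\ZZ}$. Its \emph{$m$-subballs} are its subballs of radius $q^{-m}r$, and its \emph{children} are its $1$-subballs. A set \emph{splits} a ball if it meets it without containing it. We write $\osc(f,B)$ for the diameter of $f(B)$. The value group $\Gamma$ and the set of balls are used as imaginary sorts.

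For fixed $m$, the map $\ac_m:x\mapsto x\varpi^{-\ord x}\bmod\varpi^m$ is semi-algebraic. Let $v\in(\cO/\varpi^m)^n$ act on the $m$-subballs of a ball of radius $r$ as translation by $\tau v$, where $|\tau|=r$ and $\ac_m\tau=1$. This \emph{translation action} is independent of $\tau$, simply transitive, and definable uniformly in the ball.

Let $\KK$ be a sufficiently saturated and homogeneous elementary extension of $\cK$, with valuation ring $\OO$. All elements of $K$ are named by constants. Objects coming from $\cK$ are called \emph{standard}, and $\st:\OO\to\cO$ is the standard part map. By saturation, $\st(S)$ is compact for each definable $S\subset\OO$. For absolute values in $\KK$, write $\alpha\prec\beta$ if $\alpha\le q^{-m}\beta$ for all standard $m$, and $\alpha\asymp\beta$ if each is at most a standard multiple of the other. In $\KK$, compact means closed and bounded.

Statements about definable families pass from $\cK$ to $\KK$, with the same standard constants. We use this freely. A \emph{definable well-order} is a definable linear order in which each nonempty definable subset has a least element. The set $\Gamma^k$ has one, defined without parameters. Any definable linear order on a bounded set of balls of equal radius is one.

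\subsection{Subgroups and porous sets}

Call $\cK$ \emph{primitive} if it defines no proper closed subfield of $K$. We assume this in the next two lemmas.

\begin{lemma}\label{group}
For each definable family of compact open subgroups $G\subset K$ there is $c$ such that every $G$ contains $B(0,q^{-c}\operatorname{diam}G)$.
\end{lemma}

\begin{proof}
Let $G_0$ be the intersection of all $g^{-1}G$, with $G$ in the family and $g\in G$ of maximal norm. It is a definable closed subgroup containing $1$. So $S=\{x:xG_0\subset G_0\}$ is a definable closed subring contained in $G_0$. Its fraction field $S[1/p]$ is definable and contains $\QQ_p$, so it is closed and equals $K$. Hence the $\ZZ_p$-module $S$ contains some $\varpi^c\cO$, and $G\supset g\varpi^c\cO$.
\end{proof}

For $r\geq0$, call $F\subset K$ \emph{$m$-porous above $r$} if every ball of radius at least $r$ has an $m$-subball disjoint from $F$.

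\begin{lemma}\label{order}
For each definable family of sets $F\subset K$ there is $c\geq1$ such that the following holds for each fixed $m$. If $F$ is $m$-porous above $r$, then the children of any ball $B$ of radius at least $q^cr$ that meets $F$ carry a linear order. This order is definable uniformly in $F$ and $B$, and depends only on which $(c+m)$-subballs of $B$ meet $F$.
\end{lemma}

\begin{proof}
Let $P_i$ be the union of the $i$-subballs of $B$ that meet $F$. Take $c$ from Lemma \ref{group} for the groups of translations preserving $P_i$, as $F$, $B$ and $i$ vary. By porosity, $P_{c+m}$ contains no $c$-subball of $B$. So its group has smaller diameter than $B$, and fixes each child.

Through the translation action, the choice of a base $(c+m)$-subball identifies $P_{c+m}$ with a subset of $\cO/\varpi^{c+m}$. Fix a representative of each translation class of such subsets. The base subballs that yield the representative all lie in one child. Starting from this child, the translation action orders all the children.
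\end{proof}

Lexicographic comparison then orders the balls of radius $q^cr$ that meet $F$. If $r=0$, it orders the points of $F$.

\subsection{Porosity of definable sets}

Let $\iota:\NN\to K$ be the map $i\mapsto i\cdot1$, where $\NN\subset\Gamma$. Call $\cK$ \emph{tame} if it is primitive and $\iota$ is not definable. The next tool is modelled on the dichotomies for the real field in \cite{FHM,HM}, from which we take the use of quotients of differences.

\begin{prop}\label{porous}
Let $\cK$ be tame. For each definable family of compact open sets $U\subset K$ there is $m$ such that, for every $U$, every ball has an $m$-subball not split by $U$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{No definable family of relations contains a linear order of $\cO/\varpi^m$ for every $m$.}

Such an order ranks the children of each ball in $\cO$ of radius $>q^{-m}$ by their least elements. It therefore identifies $\cO/\varpi^m$, uniformly definably, with the set of all digit strings $[0,m)\to\{0,\dots,q-1\}$. So we could quantify over finite subsets of $\NN$. With addition this defines divisibility, hence multiplication, since $\operatorname{lcm}(i,i+1)=i^2+i$. Using a pairing function we could quantify over finite sequences of digit strings, and so over finite sequences in $\cO/\varpi^m$. Now $x=\iota(i)$ if and only if, for every $m$, there is a sequence in $\cO/\varpi^m$ with $x_0=0$, $x_{j+1}=x_j+1$ and $x_i=x$. This contradicts tameness.

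Call a definable set $S\subset\OO$ \emph{orderable} if it is the union of a definable family of sets of infinitesimal diameter, indexed by a definable well-order. If $S,S'$ are orderable and $\lambda\in\cO$, then $S-\lambda S'$ is orderable. Moreover,
\begin{equation}\label{nwd}
\text{if $S$ is orderable, then $\st(S)$ is nowhere dense.}
\end{equation}
Indeed, if $\st(S)$ contains a ball, rank its $m$-subballs by the first member of the family that meets them. One formula then gives linear orders for all standard $m$. For each $m$ its parameters can be taken in $K$ by elementarity, which we have just excluded.

\textbf{Step 2.} Suppose that the proposition fails. \emph{We construct a bounded definable union $F\subset\KK$ of cosets of $\OO$, at infinite mutual distances, such that for each standard $k$ some ball is $k$-full.} Here a ball is \emph{$k$-full} if its radius is at least $q^k$ and $F$ meets all its $k$-subballs.

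By saturation and rescaling, some definable compact open $U\subset\OO$ splits all $N$-subballs of $\OO$, with $N$ infinite. Then $\st(U)=\cO$, and the maximal balls of $U$ are infinitesimal. Let $U_r$ be the union of those of radius $r$. Suppose that for some standard $m$ every $U_r$ is $m$-porous above $q^mr$. Ordering first by decreasing $r$ and then by Lemma \ref{order} shows that $U$ is orderable, contrary to \eqref{nwd}. So there is no such $m$.

Fix a standard $k$. Partition $U_r$ according to the pattern $(U_r-x)\cap B(0,q^kr)$ of a point $x$. There are at most $M=2^{q^k}$ classes. If $x,x'$ are in one class and $|x-x'|\le q^kr$, then translation by $x-x'$ preserves their pattern. The pattern contains no ball of radius $qr$, so Lemma \ref{group} gives $|x-x'|\le q^cr$, with $c$ independent of $k$.

A union of $M$ sets that are $k$-porous above $q^kr$ is $Mk$-porous above $q^{Mk}r$. So for some $r$, some class is not $k$-porous above $q^kr$. Add $B(0,q^cr)$ to this class and rescale that ball to $\OO$. For $k>c$ we get a union of cosets of $\OO$, at mutual distances $>q^{k-c}$, with a $(k-c)$-full ball. These sets lie in one definable family, so saturation gives $F$.

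\textbf{Step 3.} Every $k$-full ball contains a minimal $k$-full ball and is $(k-1)$-full. By saturation there is a chain $B_1\subset B_2\subset\cdots$ in which $B_k$ is a minimal $k$-full ball. By minimality, $F\cap B_k$ is $(k+1)$-porous above $q^{k+1}$. So the balls of some standard radius that meet $F\cap B_k$ are definably ordered. For a ball $B$ put
\[
Q(B)=\Big\{\frac{a-b}{a'-b'}:\ a,b,a',b'\in F\cap B,\ \ |a-b|\le|a'-b'|,\ \ |a'-b'|>1\Big\}.
\]
All denominators are infinite, so $Q(B_k)$ is orderable. As $B_k$ is $k$-full, the compact set $Q_k=\st Q(B_k)$ meets every $k$-subball of $\cO$.

\textbf{Step 4.} Fix a standard $m\geq1$. For an $m$-subball $C$ of $\cO$ and $(\lambda,\mu)\in\cO^2$ put
\[
f_C^k(\lambda,\mu)=\operatorname{dist}\big(\lambda(Q_m\cap C)+\mu,\ Q_k\big)\le q^{-k}.
\]
For $C\neq C'$, the set of $(\lambda,\mu)$ at which $f_C^k\ne f_{C'}^k$ for some $k$ is open. We claim that it is dense.

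By \eqref{nwd}, each $Q_k-\lambda Q_m$ is nowhere dense. So by Baire's theorem it suffices to approximate a pair $(\lambda,\mu)$ at which all $f_C^k$ are positive. Take $k$ large and suppose that $f_C^k=f_{C'}^k=\gamma$ at this pair. Choose $y\in C$, $y'\in Q_m\cap C'$ and $z\in Q_k$ with $|z-\lambda y'-\mu|=\gamma$. Add to $x\mapsto\lambda x+\mu$ the affine function
\[
x\mapsto(z-\lambda y'-\mu)\,\frac{x-y}{y'-y}.
\]
Its coefficients have norm at most $q^{m-k}$, and its values on $C$ have norm $<\gamma$. So $f_C^k$ remains $\gamma$, while $f_{C'}^k$ becomes $0$. This proves the claim.

Choose $(\lambda,\mu)$ that works for all pairs $C\ne C'$. In $\KK$, the functions
\[
B\mapsto\operatorname{dist}\big(\lambda(Q(B_m)\cap C)+\mu,\ Q(B)\big),\qquad B\supset B_1,
\]
are then distinct for distinct $C$, since they differ at some $B_k$. Compare two of them at the smallest $B$ where they differ. This orders $\cO/\varpi^m$ by a formula in which only the parameters depend on $m$, contrary to Step 1.
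\end{proof}

\subsection{Shrinking a ball}

To \emph{shrink} a ball is to replace it by one of its $m$-subballs, where $m$ depends only on the definable family under consideration. In $\KK$ this means that $m$ is standard.

\begin{lemma}\label{shrink}
Let $\cK$ be tame. Suppose that a ball $B\subset K^n$ and objects indexed by $\gamma\in\Gamma^k$ vary in a definable family. By shrinking $B$ one can achieve each of the following for all $\gamma$ at once.
\begin{itemize}
\item[(a)] Given closed sets $X_\gamma$, none of them splits $B$.
\item[(b)] Given locally constant functions $g_\gamma$ on $B$ with values in $\Gamma\cup\{\infty\}$ or in a finite set, all of them are constant.
\item[(c)] Given functions $f_\gamma:B\to K$, each with a dense set of continuity points, all of them are continuous.
\end{itemize}
\end{lemma}

\begin{proof}
First consider one compact open set $U$. We use induction on $n$, starting from Proposition \ref{porous}. Write $B=B'\times B''$ with $B''\subset K$. For a suitable $m$, the compact open sets
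\[
\{x'\in B':\{x'\}\times C\subset U\},\qquad\{x'\in B':(\{x'\}\times C)\cap U=\emptyset\},
\]
where $C$ runs over the $m$-subballs of $B''$, cover $B'$. After $2q^m$ applications of the induction hypothesis, $B'$ lies in one of them. This settles the case of one set.

For (a), a ball split by a closed set $X$ is split by some $X+\varpi^i\cO^n$. Adding $i$ to the indices, we may assume that the $X_\gamma$ are clopen. Suppose that each $m$-subball $C$ of $B$ is split by some $X_\gamma$, and let $\gamma(C)$ be the first such index. Then $\bigcup_C(C\cap X_{\gamma(C)})$ splits every $m$-subball. These unions form a definable family of compact open sets, with $m$ among the parameters. So $m$ is bounded by the first case.

For (b), apply (a) to the fibres. For (c), apply (a) to the closed nowhere dense sets of points near which $f_\gamma$ always has oscillation at least $q^{-i}$.
\end{proof}

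The next argument is Miller's for the real field \cite{Mi}.

\begin{lemma}\label{noise}
If $\cK$ is noiseless, every definable function from a ball of $K^n$ to $K$ has a dense set of continuity points.
\end{lemma}

\begin{proof}
We show by induction that no definable $S\subset K^n$ is dense and codense in a ball $B'\times B''$, where $B''\subset K$. For each $x'\in B'$ there is a ball $C\subset B''$ such that $\{x'\}\times C$ lies in $S$ or in its complement. By Baire's theorem, the same $C$ and the same alternative occur on a somewhere dense definable set of points $x'$. That set has interior by induction, as required. Hence definable sets have nowhere dense boundary. A function is continuous outside the boundaries of the preimages of the countably many balls.
\end{proof}

\subsection{Nearly affine functions}

Call $f:B\to K$ \emph{nearly affine} if, for some $K$-linear form $L$,
\[
|f(u)-f(u')-L(u-u')|\le q^{-1}|L|\,|u-u'|\qquad(u,u'\in B).
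\]
Here $|L|$ is the operator norm. It is then the best Lipschitz constant of $f$. Suppose $L\neq0$, and choose a coordinate whose coefficient in $L$ has norm $|L|$. On each line in $B$ in that direction, $f$ multiplies distances by $|L|$. An isometry of a compact space into itself is onto, so $f$ maps each such line bijectively onto $f(B)$, which is a ball.

The following is a form of the Jacobian property. See \cite{CL} for analytic structures, and \cite{Jo} for generic differentiability in $P$-minimal structures.

\begin{prop}\label{jac}
Let $\cK$ be tame. In a definable family of functions $f:B\to K$ on balls of $K^n$, each with a dense set of continuity points, every $f$ becomes nearly affine after shrinking $B$.
\end{prop}

\begin{proof}
We may assume that $f$ is continuous. Put $\nu=\ord p$, fix $k>\nu+1$, and let $\eta=q^{\nu+1-k}$. For a $\QQ_p$-linear map $L:K^n\to K$ and any radius $r$,
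\[
\max_{|h|\le r}|Lh|\le|L|\,r\le q^\nu\max_{|h|\le r}|Lh|.
\]

There is a uniform $j$ such that every ball $C\subset B$ has a $j$-subball on which $f$ has oscillation at most $q^{-k}\osc(f,C)$. To see this when $f|_C$ is not constant, apply Lemma \ref{shrink} in turn to the preimages of the $k$-subballs of the smallest ball containing $f(C)$. Shrink $B$ so that $\omega_i=\osc(f,B(u,q^{-i}))$ is independent of $u$. Here and below, $q^{-i}$ is at most the radius of $B$. Then $\omega_{i+j}\le q^{-k}\omega_i$.

For $h\in\cO^n$ and $\omega_i\neq0$, consider the class of $f(u+\varpi^ih)-f(u)$ in $B(0,\omega_i)/B(0,q^{-k}\omega_i)$. It depends only on $h\bmod\varpi^j$ and is locally constant in $u$. Through the translation action, it is a definable function of $(u,i)$ with values in $\cO/\varpi^k$. Shrink $B$ so that all these classes are independent of $u$. They are then additive in $h$. As $\cO^n$ is free over $\ZZ_p$, there are $\QQ_p$-linear maps $L_i$ with
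\[
|f(u+h)-f(u)-L_ih|\le q^{-k}\omega_i\qquad(|h|\le q^{-i}),
\]
where $L_i=0$ if $\omega_i=0$. It follows that $\omega_i\le|L_i|q^{-i}$ and $|L_{i+1}-L_i|\le\eta|L_i|$. By the ultrametric inequality, the first of these maps, $L$, satisfies
\begin{equation}\label{lin}
|f(u+h)-f(u)-Lh|\le\eta|L|\,|h|\qquad(u,\,u+h\in B).
\end{equation}

Assume $L\ne0$. Let $L'$ be the $K$-linear form that agrees with $L$ on the canonical basis. For a basis vector $b$, the set $G=\{x\in\cO:|(L-L')(xb)|\le\eta|L|\}$ is an open subgroup containing $1$. If $\pi$ is a high power of $p$, then by \eqref{lin} it is defined by
\[
\big|f(u+x\pi b)-f(u)-x\big(f(u+\pi b)-f(u)\big)\big|\le\eta|L|\,|\pi|.
\]
So $G$ lies in a definable family that does not depend on $k$. By Lemma \ref{group}, $G\supset p^c\cO$ with $c$ independent of $k$. Hence $|L-L'|\le q^{\nu(c+1)}\eta|L|$. If $k$ was chosen large enough, $f$ is nearly affine with form $L'$.
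\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{fam}}

\subsection{Retractions give selections}

Clearly (Ret) implies (Ret$'$). Assume (Ret$'$), and let $(U_y)_{y\in Y}$ be as in (Sel). Let $\delta(y)\le1$ be the largest radius such that $B(y,\delta(y))\subset Y$ and $U$ is constant on this ball. These balls partition $Y$. The functions $\delta$, $\eta(y)=\delta(y)/\max(1,|y|)$ and $M(y)=\max(1,\max_{z\in U_y}|z|)$ are constant on each of them. Let $X$ be the closure of
\[
W=\{(y,t,tz):y\in Y,\ z\in U_y,\ |t|=\delta(y)\eta(y)/M(y)\}.
\]
Over each ball of the partition, $X$ coincides with $W$. A retraction $r$ onto $X$ with constant $C\geq1$ moves $(y,0,0)$ by at most $C\delta(y)\eta(y)$. On all but finitely many balls of the partition we have $C\eta\le1$. On those balls, $r(y,0,0)=(y',t',z')$ lies in $W$ and $U_{y'}=U_y$, so we put $s(y)=z'/t'$. On each remaining ball take $s$ constant. This proves (Sel).

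\subsection{Reduction to one ball}

It remains to construct retractions in two cases, which we treat together.
\begin{itemize}
\item[(S)] (Sel) holds, and $X\subset K^n$ is nonempty, closed and definable.
\item[(N)] $\cK$ is noiseless with definable Skolem functions, and $X=X_a$ varies in a definable family of nonempty closed sets.
\end{itemize}
In case (S), $a$ is the empty tuple. We prove the result for an arbitrary ultrametric norm $\|\cdot\|$ on the $K$-vector space $K^n$. Such a norm has an orthogonal basis, and every subspace is the image of a linear projection that does not increase it \cite[II.1]{We}. In particular, comparisons of norms are definable.

This generality lets us assume that $\cK$ is primitive. Indeed, let $K_0$ be the smallest definable closed subfield of $K$, with the induced structure, and view $K^n$ as a normed space over $K_0$. Let $\pi:K\to K_0$ be a $K_0$-linear projection with $|\pi x|\le|x|$. Skolem functions pass to $K_0$, and so does noiselessness, by taking preimages under $\pi$. For (Sel), select points in the smallest balls of $K$ containing $U_{\pi(y)}$, then restrict to $Y$ and apply $\pi$.

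Let $B$ be a maximal $\|\cdot\|$-ball in $K^n\setminus X$. Let $B^+$ be the next larger $\|\cdot\|$-ball, and put $Z=X\cap B^+\neq\emptyset$. It suffices to define Lipschitz maps $B\to Z$ uniformly in $(a,B)$. To see this, let $r$ be their union with the identity of $X$. If two distinct points $y,y'$ do not lie in the same $B$, then $\|r(y)-y\|$ and $\|r(y')-y'\|$ are at most $\|y-y'\|$. So $r$ is Lipschitz.

If $\iota$ is definable, some definable map $\NN^k\to K^n$ has dense image. It ranks the children of every $\|\cdot\|$-ball, so the compact set $Z$ has a lexicographically first point. Send all of $B$ to this point.

From now on $\cK$ is tame. By compactness, it suffices to fix $a$ and $B$ in $\KK$ and to find one Lipschitz map $B\to Z$ definable over $(a,B)$.

Let $\rho$ be the diameter of $B$ for the maximum norm. Write $B=b+\tau\Lambda$ and $B^+=b+\tau\Lambda^+$, where $|\tau|=\rho$ and $\Lambda\subset\Lambda^+$ are standard lattices. Multiplying the norm by a real constant, we may assume that
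\[
\Lambda=\{c:\|c\|<1\},\qquad\Lambda^+=\{c:\|c\|\le1\}.
\]
For standard $m\ge0$, let $\cB_m$ be the finite set of cosets of $\varpi^m\tau\Lambda$ in $B^+$. As in Section \ref{conv}, $\Lambda^+/\varpi^m\Lambda$ acts on $\cB_m$ definably and simply transitively. So each member of $\cB_m$ defines every member of $\cB_0\cup\dots\cup\cB_m$. Let $A$ be the parameter set consisting of $a$ and all members of all $\cB_m$.

Finally, fix a function $T=T_a$ on the complement of $X$, definable in $\cK$ uniformly in $a$, such that $|T(y)|$ is the maximum-norm diameter of the maximal $\|\cdot\|$-ball of the complement containing $y$. In case (N) it is a Skolem function. In case (S) we take it continuous, by selecting from the balls with $\ac_1=1$ and the prescribed norm. Thus $|T|=\rho$ on $B$.

\subsection{A chart of least dimension}

A \emph{chart} is a continuous $A$-definable map $x:D\to B$, where $D\subset\KK^e$ is a ball of radius $\asymp\rho$, such that $\pi\circ x$ is the identity for some coordinate projection $\pi$. For $e=0$ this is an $A$-definable point of $B$. Every ball of radius $\asymp\rho$ in $\pi(B)$ is $A$-definable. So charts exist with $e=n$, and a chart remains a chart when $D$ is shrunk.

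Fix a chart with $e$ minimal. We shall shrink $D$ finitely many times. In case (N), Lemmas \ref{shrink} and \ref{noise} let us assume that any given definable $\Gamma$-indexed family of functions on $D$ consists of continuous functions.

\begin{lemma}\label{select}
Let $E\subset\KK^k$ be nonempty and $A$-definable, and closed in case \textup{(S)}. After shrinking $D$, there is a continuous $A$-definable map $D\to E$.
\end{lemma}

\begin{proof}
For $y\notin X$, let $B_m(y)$ be the maximal $\|\cdot\|$-ball of the complement containing $y$, contracted about $y$ by the factor $\varpi^m$. It is locally constant in $y$, and belongs to $\cB_m$ if $y\in B$.

In case (N), choose $m$ such that $E$ is definable over $a$ and any one $B'\in\cB_m$. For each $B'\subset B$, substitute $B_m(y)$ for $B'$ in the defining formula and take a Skolem function in $(a,y)$. This gives an $A$-definable map $B\to E$, which we compose with $x$.

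In case (S), we first show that a locally constant $A$-definable family of balls $(U_u)_{u\in D}$ has a continuous $A$-definable selection. Make the same substitution, and keep those $y$ for which the formula defines a locally constant family of balls indexed by a ball. We obtain a locally constant family on an open set of pairs $(y,u)$, definable in $\cK$. If $s$ is given by (Sel), use $s(x(u),u)$ on the clopen set $x^{-1}(B')$.

We may assume that $E$ is compact and choose one coordinate at a time. So it suffices to find a continuous section of a compact $A$-definable $W\subset D\times\KK$ with nonempty fibres $W_u$. For a ball $C$, the sets $\{u:C\cap W_u\neq\emptyset\}$ and $\{u:C\subset W_u\}$ are closed. For fixed radius $r$, the union of their boundaries is closed and nowhere dense, since in $\cK$ it is a finite union. Likewise the set of $u$ such that $W_u$ contains a ball of radius $r$ is closed. By Lemma \ref{shrink} we may therefore assume, for all $r$, that:
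\begin{itemize}
\item the set of balls of radius $r$ meeting $W_u$, and the set of those contained in $W_u$, are locally constant in $u$;
\item whether $W_u$ contains a ball of radius $r$ is independent of $u$.
\end{itemize}

If the fibres contain no ball, they are $m$-porous above $0$ for a standard $m$, by Lemma \ref{shrink}. The first point of $W_u$ in the order of Lemma \ref{order} is then continuous in $u$.

Otherwise, let $W'_u$ be the union of the balls of largest radius $r$ in $W_u$. It is $m$-porous above $q^{m+1}r$ for a standard $m$. Lemma \ref{order} singles out a ball of radius $q^{c+m+1}r$ meeting $W'_u$, locally constant in $u$. Select a point in it continuously. Starting from that point, the translation action singles out a ball of radius $r$ in $W'_u$, again locally constant in $u$. Select a point in this ball.
\end{proof}

If $e=0$, the lemma gives an $A$-definable point of $Z$. This case is completed in Section \ref{end}, and until then we assume $e\ge1$. Then some nonzero infinitesimal value is $A$-definable. Otherwise $\rho$ and $\max_{y\in B}|y|$ would be standard, and $B$ would contain a standard point.

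\begin{lemma}\label{rigid}
Let $(g_j)$ be an $A$-definable family of continuous functions on $D$, indexed by a subset of $\Gamma$ and bounded by a standard constant. After shrinking $D$, there is $\epsilon\prec1$ such that $|g_j(u)-g_j(u')|\le\epsilon|u-u'|/\rho$ for all $j,u,u'$.
\end{lemma}

\begin{proof}
Shrink $D$ so that $\osc(g_j,B(u,r))$ is independent of $u$ for all $j$ and all radii $r$ of subballs. By Proposition \ref{jac} there is a standard $m$ such that each $g_j$ is nearly affine on some $m$-subball $D_j$. Its best Lipschitz constant $\kappa_j$ is the same on all $m$-subballs. The $\kappa_j$ are bounded, so their maximum is attained at an $A$-definable index $j$. If $\kappa_j\rho$ were not infinitesimal, the ball $g_j(D_j)$ would contain a standard point $c$. The fibre of $g_j|_{D_j}$ over $c$ would be the graph of a continuous function over a ball of radius $\asymp\rho$ in $e-1$ of the coordinates. Composing with $x$ would give a chart of dimension $e-1$. Hence $\kappa_j\rho\prec1$, and any $m$-subball will do.
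\end{proof}

\begin{lemma}\label{affine}
Let $f:D\to\KK$ be continuous and $A$-definable, with oscillation at most a standard multiple of $\rho$. After shrinking $D$, there is a standard linear form $L_f$ such that $f-L_f$ has an infinitesimal Lipschitz constant.
\end{lemma}

\begin{proof}
By Proposition \ref{jac} we may assume that $f$ has a standard Lipschitz constant. Lemma \ref{select} gives a continuous $A$-definable $h$ on $D$ with $0<|h|\prec\rho$. For the canonical basis $b_1,\dots,b_e$, put
\[
g_i(u)=\big(f(u+h(u)b_i)-f(u)\big)/h(u).
\]
By Lemma \ref{rigid}, we may assume that $g_i$ stays infinitely close to a standard constant. Define $L_fb_i$ to be this constant. Shrink $D$ so that $f-L_f$ is nearly affine, with form $L$. If $|Lb_i|=|L|$, then $|L|=|g_i(u)-L_fb_i|\prec1$.
\end{proof}

Put $t=T\circ x$, and let $z:D\to Z$ be given by Lemma \ref{select}. Lemma \ref{affine}, applied to each coordinate, gives standard linear maps $L_x,L_z:K^e\to K^n$ and $L_t:K^e\to K$. The map $L_x$ is injective because $\pi\circ x$ is the identity. The map $(z-x)/t$ takes values in $\Lambda^+$. Applying Lemma \ref{rigid} to its coordinates gives
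\begin{equation}\label{Lz}
L_z=L_x+c_1L_t\qquad\text{for some standard }c_1\in\Lambda^+.
\end{equation}

\subsection{The key inequality}

\begin{prop}\label{key}
For all $w\in K^e$ we have $|L_tw|\le\|L_xw\|$.
\end{prop}

\begin{proof}
Suppose that $|L_tw|>\|L_xw\|$. Call the intersection of $D$ with a line parallel to $w$ a \emph{$w$-line}. The following remains true however we shrink $D$:
\begin{itemize}
\item[$(*)$] no continuous $A$-definable $t':D\to\KK$ with $|t'|=\rho$ has oscillation $\prec\rho$ on every $w$-line.
\end{itemize}
Indeed, Lemma \ref{rigid} applied to $t/t'$ would give the same property for $t$ on a shrunken ball, whereas $L_tw\neq0$. We shall contradict $(*)$.

\textbf{Step 1.} The vector $c_0=-L_xw/L_tw$ lies in $\Lambda$, so $x_0=x+c_0t$ maps $D$ into $B$. Since $(L_x+c_0L_t)w=0$, there is an $A$-definable $\epsilon$ with $0<\epsilon\prec1$ such that $x_0$ has oscillation at most $\epsilon\rho$ on each $w$-line. Choose an $A$-definable interval $I\subset\Gamma$ of infinite length such that $\epsilon\rho\prec q^{-j}\prec\rho$ for all $j\in I$.

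We claim that there are a standard $m$ and a finite set $V\subset\cO^n$ with the following property, where $J_j=\{\sigma:\ord\sigma=j,\ \ac_m\sigma=1\}$. For each $y\in B$ and $j\in I$, some $v\in V$ satisfies:
\begin{itemize}
\item[(i)] $\sigma\mapsto T(y+\sigma v)$ is nearly affine on $J_j$;
\item[(ii)] $|T(y'+\sigma v)-T(y+\sigma v)|\prec\rho$ whenever $\sigma\in J_j$ and $|y'-y|\le\epsilon\rho$.
\end{itemize}
By Proposition \ref{jac}, $T$ is nearly affine on an $m_1$-subball of $B(y,q^{-j})\subset B$, with $m_1$ standard and fixed. Its Lipschitz constant there is at most $\rho q^{j+m_1}$. For some $v$ in a fixed finite set, this subball contains $y+\sigma v$ whenever $\ord\sigma=j$ and $\ac_{m_1}\sigma=1$. This gives (ii). Apply Proposition \ref{jac} again, in the variable $\sigma$. The resulting subball is $\xi J_j$, for a fixed $m$ and a unit $\xi$ in a fixed finite set. Replacing $v$ by $\xi v$ proves the claim.

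\textbf{Step 2.} For $j\in I$ and $v\in V$, the oscillation of $T$ on $B(x_0(u),\epsilon\rho)+J_jv$ is locally constant in $u$. Shrink $D$ so that it is independent of $u$. Its minimum is attained at an $A$-definable pair $(j,v)$. If this minimum is $\prec\rho$, take $h:D\to J_j$ from Lemma \ref{select}. Then $t'=T(x_0+hv)$ contradicts $(*)$. So all these oscillations are $\asymp\rho$.

Fix $y\in x_0(D)$. By (i) and (ii), for each $j\in I$ there is $v\in V$ such that $\sigma\mapsto T(y+\sigma v)/T(y)$ is a similarity from $J_j$ onto a ball of standard radius in $\OO$. By saturation these radii can be taken at least $q^{-k}$, for one standard $k$. Let $C\subset\cO$ be a set of representatives modulo $\varpi^k$. For each $j\in I$, some $(v,c)\in V\times C$ then satisfies:
\begin{itemize}
\item[$P(j,v,c)$:] the ball $B(y,q^{-j})$ is disjoint from $X_a$, and on $J_j$ the function $\sigma\mapsto T_a(y+\sigma v)/T_a(y)$ takes the value $c$ and multiplies distances by at least $q^{j-k}$.
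\end{itemize}

\textbf{Step 3.} For a bounded interval $I'\subset\Gamma$, let $P_{I'}$ be the set of all pairs $(a',y')$ that satisfy, for each $j\in I'$, one of the conditions $P(j,v,c)$. This family is definable in $\cK$. By Step 2 it has nonempty members for intervals of every standard length. The same then holds in $\cK$, and hence it holds in $\KK$ for \emph{every} length. Choose an $A$-definable interval $I'=[j_0,j_1]$ with $P_{I'}\neq\emptyset$ and $j_1-j_0=\pm\ord\tau$.

In case (S), each condition $P(j,v,c)$ defines a closed set, because $T$ is continuous and $J_j$ is compact. For the same reason, the unique $\sigma\in J_j$ at which the value $c$ is taken is continuous on that set. In both cases, Lemma \ref{select} thus gives a continuous $A$-definable map $D\to P_{I'}$. At the image of $u$, take the first pair $(v,c)$ for which $P(j,v,c)$ holds, and let $\sigma_j(u)$ be the corresponding $\sigma$. In case (S), Lemma \ref{shrink}(a) makes this pair independent of $u$. So in both cases, after shrinking, we have an $A$-definable family of continuous functions $\sigma_j$ on $D$, with $\ord\sigma_j=j$ for $j\in I'$.

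Apply Lemma \ref{rigid} to the unit-valued functions $\sigma_{j+1}/(\varpi\sigma_j)$. It gives $\epsilon'\prec1$ such that, for all $u,u'\in D$, the class of $\sigma_j(u)/\sigma_j(u')$ modulo $1+B(0,\epsilon')$ is the same for $j$ and $j+1$. Induction on $j$ is valid for definable statements, so this class is the same for $j_0$ and $j_1$. Therefore $t'=(\sigma_{j_1}/\sigma_{j_0})^{\pm1}$ has norm $\rho$ and oscillation $\prec\rho$ on $D$. This contradicts $(*)$.
\end{proof}

\subsection{Construction of the retraction}\label{end}

Call $Z'\in\cB_m$ a \emph{target} if, for every $B'\in\cB_m$ contained in $B$, there is a Lipschitz map $B'\to X\cap Z'$ definable over $(a,B')$. We first show that a target exists for large standard $m$. If $e=0$, use the constant map to an $A$-definable point of $Z$.

Let $e\geq1$, and give $K^e$ the norm $\|w\|'=\|L_xw\|$. By Proposition \ref{key} and \eqref{Lz},
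\[
\|L_zw\|\le\|w\|'\qquad\text{and}\qquad\|(L_x+cL_t)w\|=\|w\|'\quad(c\in\Lambda).
\]
So $z$ is Lipschitz for these norms. Also, for standard $c\in\Lambda$, the map $L_x+cL_t$ has a standard linear left inverse $\Pi_c$ with $\|\Pi_cy\|'\le\|y\|$. The map $\psi_c=\Pi_c\circ(x+ct)$ differs from the identity by a map with infinitesimal Lipschitz constant. It is therefore an isometry, for both $|\cdot|$ and $\|\cdot\|'$, from $D$ onto a ball of the same radius.

Take $m$ so large that $D,x,t,z$ are definable over $a$ and any member of $\cB_m$, and that $\|w\|'\le q^{-m}\rho$ implies $D+w=D$. Fix $u_0\in D$. Given $B'\subset B$ in $\cB_m$, choose a standard $c\in\Lambda$ with $x(u_0)+ct(u_0)\in B'$. Then $\Pi_c(B')\subset\psi_c(D)$, and
\[
z\circ\psi_c^{-1}\circ\Pi_c:B'\to Z
\]
is Lipschitz, is definable over $(a,B')$, and takes the value $z(u_0)$. So the member of $\cB_m$ containing $z(u_0)$ is a target.

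It remains to glue without extra parameters. The finite set of targets is invariant under automorphisms fixing $(a,B)$, so it is definable over $(a,B)$. Define a map $\varphi$ on the finite tree of $\|\cdot\|$-balls between $B^+$ and $\cB_m$ as follows. Put $\varphi(B^+)=B^+$. If $C'$ is a child of $C$, let $\varphi(C')$ be the first translate of $C'$ that lies in $\varphi(C)$ and contains a target. Here translates are listed by a fixed enumeration of $\Lambda^+/\varpi^m\Lambda$. The map $\varphi$ is definable over $(a,B)$.

There is a finite list of formulas such that, for each $B'\subset B$ in $\cB_m$, one of them defines over $(a,B')$ a Lipschitz map $B'\to X\cap\varphi(B')$. Use the first that does. The union of these maps is definable over $(a,B)$. It sends each ball $C\subset B$ of the tree into its translate $\varphi(C)$, so it is a Lipschitz map $B\to Z$. This completes the proofs of Theorems \ref{main} and \ref{fam}.\qed

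\section{Proof of Theorem \ref{counter}}

A series $G\in\ZZ[[x,y]]$ defines a Lipschitz function on $(p\ZZ_p)^2$. We take for $f$ the restriction of a generic $G$ to
\[
R=\{(x,y):1\le\ord x<\infty,\ \ord y=(\ord x)^2\}.
\]
We shall see that a definable Lipschitz extension must recover $G(x,0)$ on an open set, and that a derivation of $\QQ_p$ forbids this.

\subsection{A generic series}

Write $G_\alpha$, for $\alpha\in\NN^2$, for the partial derivatives of $G$. For $P=(P_1,P_2)\in(p\ZZ_p)^2\setminus\{0\}$, consider the K\"ahler differential
\[
\omega_{\alpha,P}=d\big(G_\alpha(P)\big)-G_{\alpha+(1,0)}(P)\,dP_1-G_{\alpha+(0,1)}(P)\,dP_2\ \in\Omega_{\QQ_p/\QQ}.
\]
The next lemma uses Thom's transversality argument; compare the generic functions of Le Gal \cite{LG}.

\begin{lemma}\label{generic}
There is $G\in\ZZ[[x,y]]$ for which the $\omega_{\alpha,P}$ are linearly independent over $\QQ_p$.
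\end{lemma}

\begin{proof}
Fix $k$ and $N$. Let $j_G$ send a tuple of distinct nonzero points $P^1,\dots,P^k$ to $(P^i,G_\alpha(P^i))_{i\le k,\,|\alpha|\le N}$. Let $V$ be a smooth locally closed $\QQ$-subvariety of the target. Fix compact subsets of the source and of $V(\QQ_p)$. Transversality of $j_G$ to $V$ on these compact sets is an open condition on $G$ in the $(x,y)$-adic topology.

This condition is also dense. Given $N_1$, the polynomials $H\in(x,y)^{N_1}$ over $\QQ_p$ of a suitable bounded degree realize all $N$-jets at any $k$ distinct nonzero points. So $(H,P)\mapsto j_{G+H}(P)$ is a submersion. By Sard's theorem for $p$-adic analytic maps, $j_{G+H}$ is transversal to $V$ for almost all $H$. Take such an $H$ over $\ZZ_p$ and approximate it by one over $\ZZ$. By Baire's theorem, some $G$ makes every $j_G$ transversal to every $V$.

Given $P^1,\dots,P^k$, let $V$ be the smooth locus of the $\QQ$-Zariski closure of $\xi=j_G(P^1,\dots,P^k)$. The linear relations in $\Omega_{\QQ_p/\QQ}$ between the differentials of the coordinates of $\xi$ are the covectors vanishing on $T_\xi V$. A nontrivial relation between the $\omega_{\alpha,P^i}$, with $|\alpha|\le N$, would be a nonzero such covector that also vanishes on the image of $dj_G$. This contradicts transversality.
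\end{proof}

\subsection{Automorphisms of an elementary extension}

Let $\cK^+$ be $\QQ_p$ with all restricted analytic functions and with multiplication on its value group. It defines $G$ and $f$. We use the following known result. Henselian fields of characteristic zero with analytic structure eliminate field quantifiers relative to the leading term sorts $RV_m$ \cite[Theorem 6.3.7]{CL}, and this persists under any expansion of those sorts \cite[Appendix A]{Ri}. It has two consequences.

First, an infinite $\cK^+$-definable subset of $\QQ_p$ has interior. Indeed, it is defined by conditions on the leading terms of finitely many subanalytic functions of one variable. These leading terms are locally constant outside a finite set \cite{DD}.

Second, let $\Gamma^*$ be a nonprincipal ultrapower of the ordered ring $\ZZ$. Let $\LL$ be the field of series $\sum a_\gamma t^\gamma$, where $a_\gamma\in\QQ_p$, $\gamma\in\Gamma^*$, $t^{\gamma+1}=pt^\gamma$, and the support is well-ordered in the $\QQ$-vector space $\Gamma^*/\ZZ$. It is Henselian with value group $\Gamma^*$. Restricted analytic functions act on it by Taylor expansion at the standard part. Its leading term sorts are those of the corresponding ultrapower of $\QQ_p$. So $\LL$ is an elementary extension of $\cK^+$.

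Fix an infinite $\nu>0$ in $\Gamma^*$. Let $\chi:\Gamma^*/\ZZ\to\QQ$ be linear with $\chi(\nu)=0$. Let $\partial$ be a derivation of $\QQ_p$ that, as a linear form on $\Omega_{\QQ_p/\QQ}$, kills all $\omega_{\alpha,P}$ with $P\in R$. Put
\[
\Delta\Big(\sum a_\gamma t^\gamma\Big)=\sum\big(\partial a_\gamma+\chi(\gamma)a_\gamma\big)t^\gamma,\qquad\phi=\sum_{i\ge0}\frac{t^{i\nu}\Delta^i}{i!}.
\]
The derivation $\Delta$ does not enlarge supports. So $\phi$ is a field automorphism that preserves $\ord$, and its fixed field is $\ker\Delta$.

The chain rule $\partial G_\alpha(P)=\nabla G_\alpha(P)\cdot\partial P$ holds for $P\in R$ by assumption. It holds at $P=0$ because $G$ has integer coefficients. Every $Q\in R(\LL)$ has its standard part in $R\cup\{0\}$. Taylor expansion therefore gives $\Delta G_\alpha(Q)=\nabla G_\alpha(Q)\cdot\Delta Q$ for all $\alpha$. Iterating this identity gives $\phi(G(Q))=G(\phi Q)$. Hence $\phi$ is an automorphism of $(\LL,+,\cdot,f)$.

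\subsection{End of the proof}

Suppose that $\widetilde f$ extends $f$, is Lipschitz with some constant, and is definable in $(\QQ_p,+,\cdot,f)$ over a finite tuple $b$. Put $g(x)=\widetilde f(x,0)$. Comparing $(x,0)$ with a point $(x,y)\in R$ gives an integer $C$ such that
\begin{equation}\label{flat}
\ord\big(g(x)-G(x,0)\big)\ge(\ord x)^2-C\qquad(0\ne x\in p\ZZ_p).
\end{equation}

Take $\partial=0$. Then $\phi$ fixes $b$ and $t^\nu$, hence $g(t^\nu)$. This holds for every $\chi$ with $\chi(\nu)=0$, so the support of $g(t^\nu)$ lies in $\QQ\nu$. The same is true of $G(t^\nu,0)$. Since $\nu^2$ exceeds every standard multiple of $\nu$, \eqref{flat} gives $g(t^\nu)=G(t^\nu,0)$. So the set $\{x\in p\ZZ_p:g(x)=G(x,0)\}$ is infinite. It therefore has interior, and contains infinitely many nonzero integers $x$.

For each such integer we have $d(g(x))=\omega_{0,(x,0)}$, and $(x,0)\notin R$. By Lemma \ref{generic}, one of these differentials lies outside the span of the finitely many $db_i$ and the $\omega_{\alpha,P}$ with $P\in R$. Choose $\partial$ that kills this span and has $\partial(g(x))\neq0$, and take $\chi=0$. Then $\phi$ fixes $b$ and $x$ but moves $g(x)$, a contradiction.\qed

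\end{document}
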